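\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}

\title[Sharp forms of the product-density theorem]{Sharp bounds and attainable densities in the Erd\H{o}s--S\'{a}rk\"{o}zy product-density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every positive integer is painted red or blue. How few integers can be written as a product of two factors of one color? Answering a question of Erd\H{o}s and S\'{a}rk\"{o}zy, Campbell recently showed that these products can have arbitrarily small lower density. We prove two sharp forms of this theorem. First, the least possible proportion of such products among $1,\ldots,N$ has the exact order $(\log N)^{-\delta}(\log\log N)^{-3/2}$, where $\delta=0.086\ldots$ is the multiplication table constant, and one coloring can have a proportion this small at $N$ and at infinitely many later cutoffs. Second, we find all possible pairs $(\alpha,\beta)$ of lower and upper densities: they are the pairs with $\frac12<\alpha\le\beta\le1$, the pairs $(\alpha,1)$ with $0<\alpha\le\frac12$, and $(\frac12,\frac12)$. This rests on a rigidity theorem: if the lower density is at most $\frac12$, then either the coloring is completely multiplicative or the products have logarithmic density $1$.
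\end{abstract}

\maketitle

\section{Introduction}

Multiplicative Ramsey theory asks which multiplicative patterns survive when the positive integers are finitely colored. Hindman's theorem on finite products \cite{Hindman} and Moreira's theorem on the pattern $\{x,x+y,xy\}$ \cite{Moreira} are typical existence results. Erd\H{o}s and S\'{a}rk\"{o}zy \cite{ES90,ES93} studied a counting question: how many integers must be products of two numbers of the same color? They asked whether, with two colors, the lower density of these integers can be arbitrarily small (see also \cite[p.~204]{Guy}). Campbell \cite{Campbell} has recently proved that it can. We determine how quickly a small proportion can be reached, and exactly which densities occur.

A \emph{coloring} is a map $\chi\colon\N\to\{1,-1\}$. We call $n$ red if $\chi(n)=1$ and blue otherwise, and we always name the colors so that $1$ is red. Write
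\[
B=B_\chi=\{ab:\chi(a)=\chi(b)\},\qquad r_\chi(N)=\frac{|B\cap[1,N]|}{N},
\]
and
\[
\ld_\chi=\liminf_{N\to\infty}r_\chi(N),\qquad \ud_\chi=\limsup_{N\to\infty}r_\chi(N).
\]
Campbell's theorem says that $\inf_\chi\ld_\chi=0$. For $x\ge3$, put
\[
\Delta(x)=\frac{1}{(\log x)^{\delta}(\log\log x)^{3/2}},\qquad
\delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots.
\]
In Theorem \ref{thmorder}, we prove that
\begin{equation}\label{introorder}
\min_\chi r_\chi(N)\asymp\Delta(N),
\end{equation}
and that the upper bound is realized by a coloring that also has $\ld_\chi\ll\Delta(N)$. Thus, for small $\varepsilon$, the first $N$ at which a coloring can have $r_\chi(N)<\varepsilon$ satisfies
\[
\log N\asymp\varepsilon^{-1/\delta}\big(\log(1/\varepsilon)\big)^{-3/(2\delta)},
\]
whether or not we also demand $\ld_\chi<\varepsilon$. The first cutoff in \cite{Campbell} has $\log\log N\gg\varepsilon^{-2}$.

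In Theorem \ref{thmpairs}, we prove that the set of all pairs $(\ld_\chi,\ud_\chi)$ is
\begin{equation}\label{intropairs}
\big\{(\alpha,1):0<\alpha\le\tfrac12\big\}\ \cup\ \big\{(\tfrac12,\tfrac12)\big\}\ \cup\ \big\{(\alpha,\beta):\tfrac12<\alpha\le\beta\le1\big\}.
\end{equation}
So every number in $(0,1]$ occurs as a lower density, but a lower density below $\frac12$ forces upper density $1$. The main step is Theorem \ref{thmrigid}: if $\ld_\chi\le\frac12$ and $\chi$ is not completely multiplicative, then $B$ has logarithmic density $1$.

\begin{example}\label{exmult}
If $\chi$ is completely multiplicative, then $B$ is the set of red integers. By Wirsing's theorem \cite{Wirsing}, such a $\chi$ has the mean value $\prod_{p\text{ blue}}\frac{p-1}{p+1}$, so that
\[
\ld_\chi=\ud_\chi=\frac12+\frac12\prod_{p\text{ blue}}\frac{p-1}{p+1}\ge\frac12 .
\]
Equality holds exactly when the reciprocals of the blue primes have a divergent sum, as they do for the Liouville function $\lambda$.
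\end{example}

Apart from \cite{Campbell}, the closest earlier work is \cite{ES90}. There, Erd\H{o}s and S\'{a}rk\"{o}zy bounded the minimum in \eqref{introorder} between two different negative powers of $\log N$. They also showed that, with $k$ colors, the lower density is positive and the lower logarithmic density is at least $c/k$ for an absolute $c>0$. For two colors, Theorem \ref{thmrigid} gives the sharp bound $\frac12$ for the lower logarithmic density.

The function $\Delta$ comes from Ford's solution of the multiplication table problem \cite{FordAnnals,FordShort}. This gives the upper bound in \eqref{introorder} on coloring $[1,\sqrt N]$ red and everything else blue. Ford \cite{FordExtremal} also found sets $A\subseteq[1,X]$ of size $X(\log X)^{-\delta/2}(\log\log X)^{-O(1)}$ that have $(\frac12+o(1))|A|^2$ distinct pairwise products. Passing to the larger color class of such a set gives the lower bound in \eqref{introorder} with the loss of a power of $\log\log N$. We remove this loss by combining a new argument on majority colors with the prime blocks, second moment and cycle lemma of \cite[\S2]{FordShort}. Our constructions use Campbell's reflection coloring and Besicovitch's sets of multiples \cite{Besicovitch}, and one step toward Theorem \ref{thmrigid} follows the proof of the Davenport--Erd\H{o}s theorem \cite{DE}.

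\section{Main construction}

The letters $p$ and $q$ always denote primes. Given a coloring, let $E=\N\setminus B$, and let $f$ be the function equal to $1$ on $B$ and to $-1$ on $E$. The definition of $B$ gives
\begin{equation}\label{basicone}
f(ab)\ge\chi(a)\chi(b)
\end{equation}
and
\begin{equation}\label{basictwo}
ab\in E\ \text{ and }\ a'b\in E\quad\Longrightarrow\quad\chi(a)=\chi(a').
\end{equation}

We use the prime number theorem, Mertens' estimates, Example \ref{exmult}, and two further known results. The first is due to Ford \cite{FordAnnals}, \cite[(1.1)]{FordShort}: the number $H(x,y,2y)$ of $n\le x$ with a divisor in $(y,2y]$ satisfies
\begin{equation}\label{ford}
H(x,y,2y)\ll x\Delta(y)\qquad(3\le y\le\sqrt x).
\end{equation}
The second is Elliott's dual form of the Tur\'an--Kubilius inequality \cite[Chapter~4]{Elliott}: if $F\colon\N\to[-1,1]$ and $X\ge1$, then
\begin{equation}\label{elliott}
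\sum_{p\le X}\frac1p\Bigg(\frac pX\sum_{n\le X,\ p\mid n}F(n)-\frac1X\sum_{n\le X}F(n)\Bigg)^2\ll1.
\end{equation}

We first work toward \eqref{introorder}. Split the primes into consecutive blocks $D_1,D_2,\ldots$, each as short as possible subject to
\[
\sigma_j:=\sum_{p\in D_j}\frac1p\ge\log2 .
\]
By Mertens' estimate, $\log\max D_j\gg2^j$. The excesses $\sigma_j-\log2\le1/\max D_j$ are therefore summable, and a second use of Mertens' estimate gives $\log p\asymp2^j$ for $p\in D_j$. Fix $C_0$ such that $\log p\le C_02^j$ for all $j$ and all $p\in D_j$. Chebyshev's bound gives
\begin{equation}\label{anticonc}
\sum_{p\in D_j,\ Y<p\le4Y}\frac1p\ll2^{-j}\qquad(Y>0).
\end{equation}

Let $k\ge1$. A \emph{profile} is a vector $\bb=(b_1,\ldots,b_k)$ of nonnegative integers. Write $|\bb|=\sum b_j$, $\bb!=\prod b_j!$, $\sigma^{\bb}=\prod\sigma_j^{b_j}$, and
\[
w(\bb)=\frac{(\log2)^{|\bb|}}{\bb!},\qquad W(\bb)=\sum_{j=1}^k2^{b_1+\cdots+b_j-j}.
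\]
Call $\bb$ \emph{admissible} if $\sum_jb_j2^{j-k}\le8$, and let $\mathcal A_k$ be the set of admissible profiles with $|\bb|=k$. Our first lemma is a variant of a computation in \cite[\S2]{FordShort}.

\begin{lemma}\label{lemcycle}
For every $k\ge1$,
\[
\sum_{\bb\in\mathcal A_k}\frac{w(\bb)}{W(\bb)}\ge\frac{(\log2)^k}{2}\cdot\frac{k^{k-1}}{k!}.
\]
\end{lemma}

\begin{proof}
Suppose that $|\bb|\le k$. Extend $(b_j)$ with period $k$, and put $y_t=2^{b_1+\cdots+b_t-t}$. Then $y_{t+k}=\vartheta y_t$, where $\vartheta=2^{|\bb|-k}\le1$. For $1\le t\le k$, the value of $1/W$ at the cyclic shift $(b_{t+1},\ldots,b_{t+k})$ is $y_t/(y_{t+1}+\cdots+y_{t+k})$. The denominator lies between $\vartheta(y_1+\cdots+y_k)$ and $y_1+\cdots+y_k$. Hence the sum of $1/W$ over the $k$ shifts lies in $[1,1/\vartheta]$. With $\Lambda=k^{k-1}/k!$, the multinomial theorem now gives
\[
\sum_{|\bb|=k}\frac1{\bb!\,W(\bb)}=\Lambda,\qquad
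\sum_{|\bb|=k-1}\frac1{\bb!\,W(\bb)}\le\frac2k\cdot\frac{k^{k-1}}{(k-1)!}=2\Lambda.
\]
Lowering $b_j$ by one decreases $W$, so $\sum_{|\bb|=k}b_j/(\bb!\,W(\bb))\le2\Lambda$ for each $j$. Therefore
\[
\sum_{|\bb|=k}\frac{\sum_jb_j2^{j-k}}{\bb!\,W(\bb)}\le4\Lambda .
\]
So the profiles that are not admissible account for at most $\Lambda/2$ of the total $\Lambda$.
\end{proof}

\begin{lemma}\label{lemlower}
Let $N$ be sufficiently large, and let $k$ be the largest integer with $8C_02^k\le\frac1{10}\log N$. Then, uniformly over all colorings,
\[
|B\cap[1,N]|\gg\frac N{\log N}\sum_{\bb\in\mathcal A_k}\frac{w(\bb)}{W(\bb)}.
\]
\end{lemma}

\begin{proof}
For an admissible profile $\cc$, put $D^{\cc}=D_1^{c_1}\times\cdots\times D_k^{c_k}$. By the product of a tuple we mean the product of its entries. Each $\pp\in D^{\cc}$ has product at most $N^{1/10}$. Let $R(\cc)$ count the $n\in B\cap[1,N]$ that are products of tuples $(\pp,p,q)$ with $\pp\in D^{\cc}$ and $p,q>N^{1/10}$. Such an $n$ determines $\cc$, and it arises from at most $2\cc!$ tuples. In particular,
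\begin{equation}\label{sumR}
\sum_{\cc\text{ admissible}}R(\cc)\le|B\cap[1,N]|.
\end{equation}

Choose the integer $\ell$ with $2^{2\ell}\le N<2^{2\ell+2}$. Below, $x$ and $x'$ denote integers of absolute value at most $\ell/2$, and $U_x=(2^{\ell+x-1},2^{\ell+x}]$. If $m\le N^{1/10}$, then
\begin{equation}\label{primecount}
|\{p:mp\in U_x\}|\asymp\frac{2^{\ell+x}}{m\log N},
\end{equation}
and all these primes exceed $N^{1/10}$. The \emph{cell} $(\cc,x)$ is the set of tuples $(\pp,p)$, with $\pp\in D^{\cc}$, whose product lies in $U_x$. By \eqref{primecount}, it has $\asymp2^{\ell+x}\sigma^{\cc}/\log N$ members. Let $\kappa(\cc,x)$ be a color shared by the products of at least half of its members.

If $x+x'\in\{0,-1\}$ and $\kappa(\cc,x)=\kappa(\cc',x')$, then the number of pairs of tuples, one from each of these two cells, whose total product lies in $B\cap[1,N]$ is
\begin{equation}\label{paircount}
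\gg\frac{N\sigma^{\cc+\cc'}}{(\log N)^2}.
\end{equation}
Call a pair $(\cc,\cc')$ of admissible profiles \emph{matched} if such $x$ and $x'$ exist. We show that unmatched and matched pairs both produce elements of $B$.

\medskip
\noindent\textbf{Case 1: unmatched pairs.}
Let $\kappa_0$ be a color such that $\kappa(\mathbf 0,x)=\kappa_0$ for at least half of the values of $x$. Call an admissible profile $\cc$ \emph{rich} if $\kappa(\cc,x)=\kappa_0$ for all $x$. If $\cc$ is rich, then \eqref{paircount} applies to the cells $(\cc,-x)$ and $(\mathbf 0,x)$ for $\gg\log N$ values of $x$, and different values give different tuples. Hence
\begin{equation}\label{rich}
R(\cc)\gg\frac{N}{\log N}\,w(\cc)\qquad(\cc\text{ rich}).
\end{equation}

If $(\cc,\cc')$ is unmatched, then $\kappa(\cc,x)=-\kappa(\cc',-x)$ for every $x$, and also $\kappa(\cc,x-1)=-\kappa(\cc',-x)$ whenever $x-1$ is in range. So $\kappa(\cc,\cdot)$ and $\kappa(\cc',\cdot)$ are opposite constants, and one of $\cc$, $\cc'$ is rich. The sum of $w$ over all profiles is $e^{k\log2}=2^k$. From \eqref{sumR} and \eqref{rich}, we obtain
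\begin{equation}\label{unmatched}
2^{-k}\sum_{(\cc,\cc')\text{ unmatched}}w(\cc)w(\cc')\le2\sum_{\cc\text{ rich}}w(\cc)\ll\frac{\log N}{N}\,|B\cap[1,N]|.
\end{equation}

\medskip
\noindent\textbf{Case 2: matched pairs.}
Fix $\bb\in\mathcal A_k$. Write the members of $D^{\bb}$ as $\pp=(p_1,\ldots,p_k)$, where $p_i\in D_{j(i)}$ and $j(1)\le\cdots\le j(k)$. For $S\subseteq\{1,\ldots,k\}$, put $p_S=\prod_{i\in S}p_i$, and let $\cc_S$ be the profile whose $j$th entry is $|\{i\in S:j(i)=j\}|$. Let $\mathcal S_{\bb}$ be the family of those $S$ for which $(\cc_S,\bb-\cc_S)$ is matched, and fix witnesses $x(S)$, $x'(S)$ for each of them. Let $Z(\pp,p,q)$ count the $S\in\mathcal S_{\bb}$ such that
\begin{equation}\label{eventS}
p_Sp\in U_{x(S)},\qquad p_{S^c}q\in U_{x'(S)},\qquad\chi(p_Sp)=\chi(p_{S^c}q).
\end{equation}
Put $Q=N\sigma^{\bb}/(\log N)^2$. Summing over all tuples, \eqref{paircount} gives $\sum Z\gg|\mathcal S_{\bb}|Q$.

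By \eqref{primecount}, for fixed $S$ and $\pp$ there are $\ll N/(p_1\cdots p_k(\log N)^2)$ pairs $(p,q)$ satisfying \eqref{eventS}. So each $S$ accounts for $\ll Q$ tuples. Suppose that \eqref{eventS} holds for two distinct sets $S$ and $S'$, and let $i$ be the largest element of their symmetric difference. The ratio $p_S/p_{S'}$ is within a factor $2$ of $2^{x(S)-x(S')}$. Once the other entries of $\pp$ are fixed, this confines $p_i$ to an interval $(Y,4Y]$. By \eqref{anticonc}, there are $\ll2^{-j(i)}Q$ such tuples. Given $S$ and $i$, there are at most $2^{i-1}$ choices of $S'$. Since $\sum_{i:\,j(i)=j}2^{i-1}\le2^{b_1+\cdots+b_j}$ and $W(\bb)\ge1$,
\[
\sum Z^2\ll|\mathcal S_{\bb}|Q\Big(1+\sum_{i=1}^k2^{i-1-j(i)}\Big)\ll|\mathcal S_{\bb}|\,Q\,W(\bb).
\]
By the Cauchy--Schwarz inequality, $Z>0$ for $\gg|\mathcal S_{\bb}|Q/W(\bb)$ tuples. As $2^k\asymp\log N$, this yields
\begin{equation}\label{matched}
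R(\bb)\gg\frac N{\log N}\cdot\frac{|\mathcal S_{\bb}|}{2^k}\cdot\frac{w(\bb)}{W(\bb)}.
\end{equation}

\medskip
Finally, for $\cc\le\bb$, the number of $S$ with $\cc_S=\cc$ is $\prod_j\binom{b_j}{c_j}=w(\cc)w(\bb-\cc)/w(\bb)$. Using $W(\bb)\ge1$ again, we get
\[
\sum_{\bb\in\mathcal A_k}\frac{w(\bb)}{W(\bb)}\le\sum_{\bb\in\mathcal A_k}\frac{|\mathcal S_{\bb}|}{2^k}\cdot\frac{w(\bb)}{W(\bb)}+2^{-k}\sum_{(\cc,\cc')\text{ unmatched}}w(\cc)w(\cc').
\]
The lemma follows from \eqref{sumR}, \eqref{unmatched} and \eqref{matched}.
\end{proof}

We can now prove the sharp quantitative form of Campbell's theorem.

\begin{theorem}\label{thmorder}
There are absolute constants $c_1,c_2>0$ such that the following hold for every integer $N\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every coloring satisfies $r_\chi(N)\ge c_1\Delta(N)$.
\item Some coloring satisfies $r_\chi\big(N^{4096^j}\big)\le c_2\Delta(N)$ for all integers $j\ge0$. In particular, both $r_\chi(N)$ and $\ld_\chi$ are at most $c_2\Delta(N)$.
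\end{enumerate}
\end{theorem}

\begin{proof}
Since $1\in B$ and $r_\chi\le1$, we may assume that $N$ is large.

(a) Lemmas \ref{lemcycle} and \ref{lemlower} and Stirling's formula give
\[
r_\chi(N)\gg\frac{(e\log2)^k}{k^{3/2}\log N}=\frac{2^{(1-\delta)k}}{k^{3/2}\log N}\asymp\Delta(N).
\]

(b) We use the reflection coloring of \cite[Lemma~2]{Campbell} with different parameters. Put $N_j=N^{4096^j}$ and $M_j=N_j+\frac12$, so that $\sqrt{M_j}$ is irrational and $\sqrt{M_{j+1}}>M_j$. Starting from $S_{-1}=\varnothing$, define
\[
S_j=S_{j-1}\cup\big\{\sqrt{M_j}\big\}\cup\{M_j/s:s\in S_{j-1}\},\qquad S=\bigcup_{j\ge0}S_j .
\]
By induction, $S_j$ consists of $2^{j+1}-1$ irrational numbers in $(1,M_j)$ and is preserved by $s\mapsto M_j/s$, and the $2^j$ members of $S_j\setminus S_{j-1}$ are at least $\sqrt{M_j}$. In particular, $S\cap(1,M_j)=S_j$. For rational $u\ge1$, put $\chi(u)=(-1)^{|S\cap(1,u)|}$. The symmetry of $S_j$ gives
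\[
\chi(u)\chi(M_j/u)=(-1)^{|S_j|}=-1\qquad(1\le u\le M_j).
\]

Let $n=ab\le N_j$, with $a\le b$ and $\chi(a)=\chi(b)$. Then $\chi(a)\ne\chi(M_j/b)$, so some $s\in S$ satisfies $a<s<M_j/b=aM_j/n$. Let $h\ge1$ be the integer with $2^{-h}M_j<n\le x_h:=2^{1-h}M_j$. Then
\[
2^{-h}s<a<s\qquad\text{and}\qquad a\le\sqrt{x_h}.
\]
We count the integers $n$ belonging to a fixed $s$. Those with $2^h>\sqrt s$ do not exceed $2M_j/\sqrt s$. If $2^h\le\sqrt s$, then $a$ lies in one of at most $h$ intervals $(y,2y]$ with $y=2^{-i}s$ and $\sqrt s\le y\le\sqrt{x_h}$. By \eqref{ford}, this leaves $\ll h2^{-h}M_j\Delta(s)$ values of $n$. Summing over $h$, we see that $s$ accounts for $\ll M_j\Delta(s)$ integers. Since $4096^{\delta}>2$, we conclude that
\[
r_\chi(N_j)\ll\sum_{s\in S}\Delta(s)\ll\sum_{i\ge0}2^i\Delta(N_i)\le\Delta(N)\sum_{i\ge0}\Big(\frac{2}{4096^{\delta}}\Big)^i\ll\Delta(N).\qedhere
\]
\end{proof}

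We turn to the restrictions in \eqref{intropairs}, which need some more notation. A set of primes is \emph{thin} if its sum of reciprocals converges. A statement holds for \emph{almost all} primes if it holds outside a thin set. For a finite set $P$ of primes, let $\rho_P=\prod_{p\in P}(1-1/p)$, and let $\langle P\rangle$ be the set of positive integers with all prime factors in $P$. An integer is \emph{$P$-free} if it has no prime factor in $P$. Write $P_y$ for the set of primes up to $y$.

Let $\omega=\prod_pp^{\omega_p}$ be a random formal product, with independent exponents such that $\Pr(\omega_p=i)=(1-1/p)p^{-i}$ for $i\ge0$. We say that $c$ divides $\omega$ if $v_p(c)\le\omega_p$ for all $p$, where $v_p$ is the $p$-adic valuation. We write $\omega_{(z,y]}$ for the part of $\omega$ formed by the primes in $(z,y]$, and likewise $n_{(z,y]}$ for an integer $n$. A set of integers defined by the exponents of finitely many primes has natural density equal to the probability of the same condition for $\omega$.

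Fix a coloring $\chi$ and a sequence $N_j\to\infty$ with $r_\chi(N_j)\to\ld_\chi$. For $v\in\N$, a finite set $P$ of primes, and a nonempty interval $I=(\xi,\xi']\subseteq(0,1]$ with rational endpoints, define
\[
h_{P,I}(v;N)=\frac{v}{\rho_P|I|N}\sum_{\substack{b\ P\text{-free}\\ vb/N\in I}}f(vb).
\]
After passing to a subsequence, we may assume that all the limits
\[
h_{P,I}(v)=\lim_{j\to\infty}h_{P,I}(v;N_j)\in[-1,1]
\]
exist. A negative value means that more than half of the integers $vb$ in question lie in $E$. Note that $h_{\varnothing,(0,1]}(1)=2\ld_\chi-1$. If $P'$ is finite and disjoint from $P$, then sorting $b$ by its largest divisor in $\langle P'\rangle$ and using dominated convergence gives
\begin{equation}\label{tower}
h_{P,I}(v)=\sum_{m\in\langle P'\rangle}\frac{\rho_{P'}}{m}\,h_{P\cup P',I}(vm).
\end{equation}
Apply \eqref{elliott} with $X=N/v$, taking $F(b)=f(vb)$ on the range of summation above and $F(b)=0$ elsewhere. This gives
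\begin{equation}\label{stable}
\sum_{p\le N/v,\ p\notin P}\frac1p\big(h_{P,I}(vp;N)-h_{P,I}(v;N)\big)^2\ll_{P,I}1.
\end{equation}
Letting $N=N_j\to\infty$, we see that, for each $\eta>0$,
\begin{equation}\label{stablelimit}
|h_{P,I}(vp)-h_{P,I}(v)|<\eta\quad\text{for almost all }p.
\end{equation}

\begin{lemma}\label{lemmult}
Suppose that $\ld_\chi\le\frac12$, and that $h_{P,I}(m)\ge0$ for all $P$, all $I$ and all $m\in\langle P\rangle$. Then $\chi$ is completely multiplicative.
\end{lemma}

\begin{proof}
Fix $P$ and a rational $\xi\in(0,1)$. By \eqref{tower}, the number $2\ld_\chi-1\le0$ is an average, with positive weights, of the values $h_{P,(0,\xi]}(m)$ and $h_{P,(\xi,1]}(m)$ for $m\in\langle P\rangle$. So all these values vanish. Using \eqref{tower} with $P'$ the set of prime factors of $v$, we get $h_{\varnothing,(0,\xi]}(v)=0$ for every $v$. Hence
\[
\sum_{b\le N_j/C}f(vb)=o(N_j)\qquad\text{for every rational }C>v.
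\]
If $\chi(v)\ne\chi(v')$, then $f(vb)+f(v'b)\ge0$ for all $b$, by \eqref{basictwo}. So, for $C>\max(v,v')$, we have $f(vb)=-f(v'b)$ for all but $o(N_j)$ of the $b\le N_j/C$.

Since $\ld_\chi<1$, there is a blue integer $t$. Compare $v$ with $1$ if $v$ is blue, and compare both $v$ and $1$ with $t$ if $v$ is red. For $C>tv$, we find that $f(vb)=\chi(v)f(b)$ for all but $o(N_j)$ of the $b\le N_j/C$. Now let $v$ and $v'$ be arbitrary, and take $C>tvv'$. For large $j$, some $b\le N_j/C$ satisfies
\[
\chi(vv')f(b)=f(vv'b)=\chi(v)f(v'b)=\chi(v)\chi(v')f(b).\qedhere
\]
\end{proof}

The set of all primes is not thin, so there is an ultrafilter $\mathcal V$ on the primes containing the complement of every thin set. Fix one, and define functions $\chi_k\colon\N\to\{1,-1\}$ by
\[
\chi_0=\chi,\qquad\chi_{k+1}(v)=\lim_{p\to\mathcal V}\chi_k(vp).
\]
Informally, $\chi_k(v)$ is the color of $v$ after multiplication by $k$ generic large primes.

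\begin{lemma}\label{lemslow}
Let $m,v,v'\in\N$. If $h_{P,I}(mv)<0$ and $h_{P,I}(mv')<0$, then $\chi_k(v)=\chi_k(v')$ for every $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{stablelimit}, the hypothesis also holds for $vp$ and $v'p$, for almost all $p$. By induction, it is therefore enough to treat $k=1$.

Choose $\eta>0$ such that both values are below $-2\eta$, and call $u\in\N$ \emph{good} if $h_{P,I}(mu)<-\eta$. If $u$ is good and $j$ is large, then $mub\in E$ for a proportion at least $(1+\eta)/2$ of the $P$-free integers $b$ in $\frac{N_j}{mu}I$. Choose $\gamma>0$ small in terms of $\eta$ and $I$. If $u$ and $u'$ are good and $|\log(u/u')|\le2\gamma$, then the two intervals nearly coincide, so some $b$ has $mub\in E$ and $mu'b\in E$. By \eqref{basictwo}, $\chi(u)=\chi(u')$.

Let $J_i=(e^{i\gamma},e^{(i+1)\gamma}]$. The prime number theorem gives $\sum_{p\in J_i}1/p\sim1/i$ as $i\to\infty$. Call $i$ \emph{bad} if no prime $q\in J_i$ makes $vq$ good. By \eqref{stablelimit}, both $vp$ and $v'p$ are good for almost all $p$. So the sum of $1/i$ over the bad $i\ge1$ converges. Hence the primes in those $J_i$ whose index is within $1+\gamma^{-1}|\log(v'/v)|$ of a bad index form a thin set.

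Let $p$ lie outside this set, with $vp$ and $v'p$ good. Let $p\in J_i$ and $pv'/v\in J_{i'}$. For each $l$ from $i$ to $i'$, choose a prime $q_l\in J_l$ with $vq_l$ good. In the chain $vp,vq_i,\ldots,vq_{i'},v'p$, all terms are good, and the logarithms of consecutive terms differ by at most $2\gamma$. Thus $\chi(vp)=\chi(v'p)$ for almost all $p$, and $\chi_1(v)=\chi_1(v')$.
\end{proof}

\begin{lemma}\label{lemreturn}
Suppose that $E$ has positive upper logarithmic density. Then there is a $k\ge1$ such that, with positive probability, $\omega$ has no divisor in the set $\mathcal D_k=\{c:\chi_k(c)\ne\chi(c)\}$.
\end{lemma}

\begin{proof}
Take a limit of $\frac1{\log X}\sum_{n\in A,\,n\le X}1/n$ along a nonprincipal ultrafilter on a sequence of values of $X$ realizing the upper logarithmic density of $E$. This defines a finitely additive probability measure $\LL(A)$ on $\N$, which extends natural density and has $\LL(E)=2\eta>0$. Writing $A/u=\{b:ub\in A\}$, we have $\LL(A/p)=p\,\LL(A\cap p\N)$. The functions $\mathbf 1_{p\N}-1/p$ are orthogonal with respect to $\LL$, with squared norms at most $1/p$. So Bessel's inequality gives
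\begin{equation}\label{bessel}
\sum_p\frac1p\big(\LL(A/p)-\LL(A)\big)^2\le1\qquad(A\subseteq\N).
\end{equation}

Fix an integer $K\ge2/\eta$, and suppose that the conclusion fails for $1\le k\le K$. Then there is a $C$ such that, for each such $k$, the integers with no divisor in $\mathcal D_k\cap[1,C]$ have density less than $K^{-2}$. Choose primes $p_1,\ldots,p_K$ in turn, requiring of $p_l$ that the set $E_l=E/(p_1\cdots p_l)$ has $\LL(E_l)>\eta$, and that
\[
\chi_s(cp_{i+1}\cdots p_l)=\chi_{s+1}(cp_{i+1}\cdots p_{l-1})\qquad(c\le C,\ 0\le i<l,\ 0\le s\le K).
\]
By \eqref{bessel} and the definition of $\chi_{s+1}$, each of these finitely many requirements holds on a member of $\mathcal V$, so the choice is possible. It follows that $\chi(cp_{i+1}\cdots p_l)=\chi_{l-i}(c)$ for $c\le C$ and $i<l$.

Let $b\in E_i\cap E_l$ with $1\le i<l\le K$, and let $c\mid b$. Then \eqref{basictwo}, with the common factor $p_1\cdots p_ib/c$, gives $\chi(c)=\chi(cp_{i+1}\cdots p_l)$. So $b$ has no divisor in $\mathcal D_{l-i}\cap[1,C]$, and $\LL(E_i\cap E_l)<K^{-2}$. But then $\LL(E_1\cup\cdots\cup E_K)>K\eta-\frac12>1$, which is impossible.
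\end{proof}

Together, the last two lemmas show that integers without small prime factors tend to be red.

\begin{lemma}\label{lemred}
Suppose that $E$ has positive upper logarithmic density, and that $h_{P,I}(m)<0$ for some $P$, $I$ and $m\in\langle P\rangle$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost all primes are red.
\item There is a $z$ with the following property. Let $\mathcal X$ be the set of real $X\ge1$ for which more than a quarter of the $P_z$-free integers up to $X$ are blue. Then
\[
\int_{\mathcal X\cap[1,N]}\frac{dX}X=o(\log N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ from Lemma \ref{lemreturn}. Then $1\notin\mathcal D_k$, so $\chi_k(1)=1$. By the second Borel--Cantelli lemma, the primes in $\mathcal D_k$ form a thin set. For almost all $p$ we have $h_{P,I}(mp)<0$, and then $\chi_k(p)=\chi_k(1)=1$ by Lemma \ref{lemslow}. This proves (a).

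Let $A_z$ be the event that no $P_z$-free member of $\mathcal D_k$ divides $\omega$. These events increase with $z$, and their union is a tail event of positive probability. By Kolmogorov's zero--one law, $\Pr(A_z)\to1$.

By \eqref{tower}, the variables $h_{P_y,I}(\omega_{(1,y]})$, for $y=1,2,\ldots$, form a bounded martingale. Conditional on $\prod_{p\in P}p^{\omega_p}=m$, its limit has mean $h_{P,I}(m)<0$. So, for some $z_0$, there is a positive probability that the martingale is negative for all $y\ge z_0$. By L\'evy's zero--one law, we may fix an integer $z\ge z_0$ and $m'\in\langle P_z\rangle$ such that $\Pr(A_z)\ge0.95$ and
\begin{equation}\label{goodevent}
\Pr\big(\omega_{(z,y]}\in G_y\text{ for all }y\ge z\big)\ge0.95,
\end{equation}
where $G_y=\{v\in\N:h_{P_y,I}(m'v)<0\}$. By Lemma \ref{lemslow}, $\chi_k$ is constant on each $G_y$. By \eqref{goodevent}, $1\in G_z$. Also, $\omega_{(z,y+1]}=\omega_{(z,y]}$ with probability at least $\frac12$, so $G_y$ meets $G_{y+1}$. Hence $\chi_k=1$ on $G_y$ for every $y\ge z$. Intersecting the event in \eqref{goodevent} with $A_z$, we obtain
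\[
\Pr\big(\omega_{(z,y]}\text{ is red for all }y\ge z\big)\ge0.9.
\]

We finish as in the Davenport--Erd\H{o}s theorem. Let $\pi_y$ be the probability that $\omega_{(z,y']}$ is blue for some $y'\le y$. Then $\pi_y$ increases to a limit $\pi_\infty\le0.1$. Fix $y$. The $P_z$-free $n$ such that $n_{(z,y']}$ is blue for some $y'\le y$ have density $\pi_y\rho_{P_z}$. Let $T_y$ be the set of all other blue $P_z$-free integers. Every large $X\in\mathcal X$ then has $|T_y\cap[1,X]|\ge\rho_{P_z}X/10$.

Let $N\ge y$. For $n\in T_y\cap[1,N]$, the events $\omega_{(z,N]}=n$ are disjoint, have probability $\gg1/(n\log N)$, and lie in an event of probability $\pi_N-\pi_y$. Therefore
\[
\int_{\mathcal X\cap[1,N]}\frac{dX}X\le O_y(1)+\frac{10}{\rho_{P_z}}\sum_{n\in T_y,\ n\le N}\frac1n\le O_y(1)+O_z\big((\pi_\infty-\pi_y)\log N\big).
\]
Letting $N\to\infty$ and then $y\to\infty$ proves (b).
\end{proof}

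\begin{lemma}\label{lemhalf}
If conclusions \textup{(a)} and \textup{(b)} of Lemma \ref{lemred} hold, then $\ld_\chi>\frac12$.
\end{lemma}

\begin{proof}
Write $P=P_z$ and $h=h_{P,(0,1]}$. We first construct functions $g_1,g_2\colon\langle P\rangle\to[-1,1]$ such that
\begin{equation}\label{tensor}
g_1(1)=1,\qquad g_2(1)\ge\tfrac13,\qquad h(cc')\ge g_1(c)g_2(c')\quad(c,c'\in\langle P\rangle).
\end{equation}
Put
\[
G(c';X)=\frac{c'}{\rho_PX}\sum_{\substack{b\ P\text{-free}\\ c'b\le X}}\chi(c'b).
\]
By \eqref{basicone}, for all $a,c'\in\N$,
\begin{equation}\label{hG}
h(ac';N)\ge\chi(a)\,G(c';N/a).
\end{equation}

Fix $C\ge1$ and $0<\gamma<\log2$, and let $N=N_j$ be large. In this paragraph, implied constants may depend on $\chi$, $P$, $C$ and $\gamma$. Call a prime $p\le\sqrt N$ \emph{regular} if it is red, lies outside $P$, and satisfies $|h(vp;N)-h(v;N)|\le\gamma$ for all $v\le C^2$. By (a) and \eqref{stable}, the other primes up to $\sqrt N$ have reciprocal sum $O(1)$. Let $J_i=(e^{i\gamma},e^{(i+1)\gamma}]$ as before. The sum of $1/i$ over those $i\ge1$ for which $J_i$ lies in $[1,\sqrt N]$ and has no regular prime is then $O(1)$. Call a regular prime $p$ \emph{usable} if, for each $c\le C$, the interval $J_i$ containing $p/c$ contains a regular prime $p_c$; we take $p_1=p$. For $c\ge2$ this interval lies below $\sqrt N$, and the primes in $cJ_i$ have reciprocal sum $O(1/i)$ for $i\ge1$. So the primes up to $\sqrt N$ that are not usable have reciprocal sum $O(1)$. Consequently, there is a fixed $\theta>0$ such that the usable primes in $(N^\theta,\sqrt N]$ have reciprocal sum at least $1$.

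If $X$ is large and $G(1;X)<\frac13$, then a proportion at least $\frac13-o(1)$ of the $P$-free integers up to $X$ are blue, and so $[X,6X/5]\subseteq\mathcal X$. By Chebyshev's bound and (b),
\begin{align*}
\log\frac65\sum_{\substack{N^\theta<p\le\sqrt N\\ G(1;N/p)<1/3}}\frac1p
&\le\int_{\mathcal X\cap[1,N]}\Bigg(\sum_{\substack{p>N^\theta\\ N/X\le p\le6N/(5X)}}\frac1p\Bigg)\frac{dX}X\\
&\ll\frac1{\theta\log N}\int_{\mathcal X\cap[1,N]}\frac{dX}X=o(1).
\end{align*}
So some usable prime $p$ has $G(1;N/p)\ge\frac13$. We have $|\log(cp_c/p)|\le\gamma$ and $N/p\ge\sqrt N$. Regularity and \eqref{hG} now give, for all $c,c'\le C$,
\begin{align*}
h(cc';N)\ge h(cc'p_c;N)-\gamma&\ge\chi(cp_c)\,G\big(c';N/(cp_c)\big)-\gamma\\
&\ge\chi(cp_c)\,G(c';N/p)-O(\gamma)-o(1),
\end{align*}
with an absolute implied constant. Let $j\to\infty$, and then let $C\to\infty$ and $\gamma\to0$, each time passing to a subsequence along which the numbers $\chi(cp_c)$ and $G(c';N/p)$ converge for every fixed $c$ and $c'$. The limits $g_1(c)$ and $g_2(c')$ satisfy \eqref{tensor}.

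For real $t$, let $\tau_t(c)$ be the coefficient of $c^{-s}$ in $\zeta(s)^t$, and put $\nu_t(c)=\rho_P^t\tau_t(c)/c$ for $c\in\langle P\rangle$. Write $\nu_t[g]=\sum_c\nu_t(c)g(c)$. Since $P$ is finite, $\nu_t$ is absolutely summable and depends continuously on $t$ in $\ell^1$. Under Dirichlet convolution, $\nu_t*\nu_{t'}=\nu_{t+t'}$, and $\nu_0$ is the unit mass at $1$. For $t>0$, $\nu_t$ is a probability measure giving positive mass to every point of $\langle P\rangle$. By \eqref{tower}, $\nu_1[h]=2\ld_\chi-1$.

Suppose that $\nu_1[h]\le0$. Then \eqref{tensor} gives $\nu_{1/2}[g_1]\,\nu_{1/2}[g_2]\le0$. As $\nu_0[g_1]$ and $\nu_0[g_2]$ are positive, there are $i\in\{1,2\}$ and $t\in(0,\frac12]$ with $\nu_t[g_i]=0$. By \eqref{tensor}, the function
\[
\widetilde h(c')=\sum_{c\in\langle P\rangle}\nu_t(c)h(cc')
\]
is nonnegative on $\langle P\rangle$. But $\nu_{1-t}[\widetilde h]=\nu_1[h]\le0$, so $\widetilde h$ vanishes identically. Hence $h(1)=\nu_{-t}[\widetilde h]=0$, whereas \eqref{tensor} gives $h(1)\ge\frac13$.
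\end{proof}

\begin{theorem}\label{thmrigid}
Suppose that $\ld_\chi\le\frac12$. Then either $\chi$ is completely multiplicative and $\ld_\chi=\ud_\chi=\frac12$, or
\[
\sum_{n\in B,\ n\le N}\frac1n\sim\log N,
\]
in which case $\ud_\chi=1$. In particular, for every coloring, $B$ has lower logarithmic density at least $\frac12$.
\end{theorem}

\begin{proof}
Example \ref{exmult} covers completely multiplicative colorings. Otherwise, Lemma \ref{lemmult} gives $P$, $I$ and $m\in\langle P\rangle$ with $h_{P,I}(m)<0$. If $E$ had positive upper logarithmic density, Lemmas \ref{lemred} and \ref{lemhalf} would give $\ld_\chi>\frac12$. So $E$ has logarithmic density $0$. The remaining assertions hold because the lower and upper logarithmic densities of $B$ lie in $[\ld_\chi,\ud_\chi]$.
\end{proof}

We now show that this theorem and the positivity of $\ld_\chi$ are the only restrictions on the two densities.

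\begin{theorem}\label{thmpairs}
There is a coloring with $\ld_\chi=\alpha$ and $\ud_\chi=\beta$ if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0<\alpha\le\frac12$ and $\beta=1$;
\item $\alpha=\beta=\frac12$;
\item $\frac12<\alpha\le\beta\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If no integer is blue, then $B=\N$. If $t$ is blue, then by \eqref{basictwo} each pair $\{b,tb\}$ meets $B$. Consider the $b$ for which the largest $i$ with $t^i\mid b$ is even. Their pairs are disjoint, and $(1+o(1))N/(t+1)$ of these pairs lie in $[1,N]$. So
\begin{equation}\label{firstblue}
\ld_\chi\ge\frac1{t+1}>0.
\end{equation}
Together with Theorem \ref{thmrigid}, this proves necessity.

For sufficiency, the Liouville function gives $(\frac12,\frac12)$, and coloring every $n>1$ blue gives $(1,1)$. For the other pairs, let $\mathcal M(T)$ denote the set of all multiples of members of $T\subseteq\N$. Recoloring all of $\mathcal M(T)$ red changes $B$ into exactly
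\[
B_T=B\cup\mathcal M(T).
\]
Indeed, each $n\in\mathcal M(T)$ becomes the red product $1\cdot n$, while no divisor of any other integer is recolored. Write $r_T(N)=|B_T\cap[1,N]|/N$ and $d(T)=\liminf r_T(N)$. Adding an integer $u$ to $T$ raises each $r_T(N)$ by at most $1/u$, and does not change it for $N<u$. Also, $d(T)\ge1-\prod_{p\in T}(1-1/p)$, so the primes in $T$ form a thin set whenever $d(T)<1$.

\medskip
\noindent\textbf{Case 1: $0<\alpha<1$ and $\beta=1$.}
By Theorem \ref{thmorder}(b), we may start from a coloring with $\ld_\chi<\min(\alpha,\frac12)$. By Theorem \ref{thmrigid}, $B$ has upper density $1$, and hence so does every $B_T$. Starting with $T=\varnothing$, go through the primes in order, and add $p$ to $T$ exactly when this leaves $d(T)\le\alpha$. The product $\prod_{p\in T}(1-1/p)$ stays at least $1-\alpha$, so the final set $T$ is thin. Hence $d(T)=\lim_{y\to\infty}d(T\cap[1,y])\le\alpha$. Infinitely many primes $p$ were rejected, and each shows that $d(T)>\alpha-1/p$. So $d(T)=\alpha$.

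\medskip
\noindent\textbf{Case 2: $\frac12<\alpha\le\beta<1$.}
Start from $\chi=\lambda$. The function $\lambda$ has mean zero on the multiples of any fixed integer. So, by inclusion--exclusion, $B_T$ has a natural density whenever $T$ is finite. Fix an integer $K$ with $1-1/K\ge\beta$. By \eqref{ford}, the density of $\mathcal M(\N\cap(X,KX])$ tends to $0$ as $X\to\infty$.

Begin with $T=\varnothing$ and $X_0=1$. At stage $j=1,2,\ldots$, we enlarge the finite set $T$ in three steps, keeping $d(T)<\alpha$ throughout.
\begin{enumerate}[label=(\roman*)]
\item Add successive primes exceeding $X_{j-1}$, possibly none, until $d(T)>\alpha-1/j$. Since $X_{j-1}\ge j$, each addition raises $d(T)$ by less than $1/j$, so $d(T)<\alpha$ still holds.
\item Choose an integer $X_j>X_{j-1}$ so large that $r_T(N)<\alpha$ for all $N\ge X_j$, and that adding all integers in $(X_j,KX_j]$ would leave $d(T)<\alpha$.
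\item Add $X_j+1,X_j+2,\ldots$ until $\sup_{N\ge X_j}r_T(N)\ge\beta$. This happens by the time $KX_j$ is added, and the supremum is then at most $\beta+1/j$.
\end{enumerate}
Let $T$ now be the final set. Step (i) gives $d(T)\ge\alpha$, and step (ii) gives $r_T(X_j)<\alpha$ for all $j$. So $d(T)=\alpha$, and the primes in $T$ form a thin set. Step (iii) gives $\limsup r_T(N)\ge\beta$. Finally, for $X_j\le N\le X_{j+1}$, the only integers up to $N$ added after stage $j$ are primes exceeding $X_j$, so that
\[
r_T(N)\le\beta+\frac1j+\sum_{p\in T,\ p>X_j}\frac1p=\beta+o(1).
\]
Thus $B_T$ has upper density $\beta$.
\end{proof}

\begin{example}
For lower density below $\frac1{10}$, the construction in \cite{Campbell} begins with more than $10^{10^{41823}}$ red integers. In fact the integer $11$ may already be blue. Let $t$ be a prime, let $\chi$ be the coloring constructed for Theorem \ref{thmorder}(b) with a large $N>t^2$, and put $\chi'(n)=(-1)^{v_t(n)}\chi(n)$. The least blue integer for $\chi'$ is $t$. If $v_t(ab)$ is even, then $\chi'(a)\chi'(b)=\chi(a)\chi(b)$. The integers with $v_t$ odd have density $1/(t+1)$, so
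\[
\ld_{\chi'}\le\frac1{t+1}+c_2\Delta(N).
\]
In view of \eqref{firstblue}, the infimum of the lower densities over all colorings whose least blue integer is the prime $t$ is exactly $1/(t+1)$.
\end{example}

\section{Conclusion}

Campbell \cite[\S3]{Campbell} asked for a description of the colorings for which $r_\chi(N)$ tends to a given limit $\alpha\in[\frac12,1]$. Theorem \ref{thmrigid} and Example \ref{exmult} answer this for $\alpha=\frac12$: they are precisely the completely multiplicative colorings whose blue primes have a divergent sum of reciprocals. We do not have such a description for larger $\alpha$.

Three further questions are left open by our results. Does $B_\chi$ always have a logarithmic density? By Theorem \ref{thmrigid}, it does when $\ld_\chi\le\frac12$. Is there an asymptotic formula for the minimum in \eqref{introorder}? Finally, what replaces \eqref{introorder} and \eqref{intropairs} when there are three or more colors? The sets of \cite{FordExtremal} show that the exponent $\delta$ is the same for any fixed number of colors. Our arguments, however, use that two colors different from a third must be equal, so they determine neither the power of $\log\log N$ nor the possible densities in that setting.

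\subsection*{AI disclosure}
The arguments and text of this paper were produced by an AI system. They have not been refereed or formally verified.

\end{document}
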